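# GLOBAL STABILIZATION OF NONLINEAR FRACTIONAL-ORDER SYSTEMS IN TRIANGULAR FORM BY STATIC FEEDBACK

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the problem of global stabilization by static state feedback for nonlinear Caputo systems in strict-feedback form. The nonlinearities may be uncertain, delayed and of arbitrary growth. The orders may be incommensurate and unknown, within a given compact subset of $(0,2)$. One smooth feedback law makes all these systems input-to-state stable, with an algebraic decay rate that no control can improve at non-integer orders. The statement fails if the set of orders is allowed to approach $0$ or $2$. We also show that a model-free funnel controller achieves tracking with prescribed accuracy for all orders in $(0,2)$. Neither design differentiates a virtual control.

**Keywords:** fractional-order systems, global stabilization, backstepping, input-to-state stability, funnel control.

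## 1. Introduction

For ordinary differential equations in strict-feedback form, backstepping produces a smooth static feedback that is globally stabilizing, however fast the uncertain nonlinearities grow [5,11]. This paper establishes the same fact for systems of fractional order. We study

$$
\begin{aligned}
&D^{\alpha_i}x_i(t)=f_i(t,x_t)+g_i(t,\bar x_i(t))\,x_{i+1}(t)+d_i(t),\qquad i=1,\dots,n,\\
&x_{n+1}(t):=u(t)\in\mathbb R,
\end{aligned}
\tag{1.1}
$$

where $D^{\alpha_i}$ is the Caputo derivative of order $\alpha_i\in(0,2)$, $\bar x_i=(x_1,\dots,x_i)$, $x_t$ is the history of $x$ over $[t-r,t]$, and $d$ is a disturbance. The term $f_i$ is bounded in terms of the first $i$ components of the history. Our question is whether a smooth law

$$u=k(x(t))\tag{1.2}$$

can stabilize (1.1) globally, with no growth restriction and without exact knowledge of $f_i$, $g_i$ or $\alpha_i$.

When all orders equal one, Karafyllis and Jiang [10, Theorem 5.1] gave a positive answer for systems with state delays. For orders below one, the usual tool is the Lyapunov criterion of [13], whose general form was proved recently in [19]. It is combined with inequalities for the Caputo derivative of quadratic or convex functions [1,20]. Static laws for triangular systems have been found in this way under linear growth bounds [3,24].

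Fractional backstepping admits faster growth, but it must deal with the fractional derivatives of the virtual controls. These are cancelled in [4], and the linearization procedure of Gallegos and Duarte-Mermoud [6] covers mixed orders in $(0,2)$. Such controllers contain fractional operators and are not of the form (1.2). Other designs generate the derivatives by differentiators [21], or avoid them by approximators and filters [14,22], with practical or semiglobal conclusions. Li, Wen and Zou [12] review these limitations. Their adaptive design, for equal orders in $(0,1]$, assumes that the error made by using the classical chain rule is bounded, and they leave orders above one open. To our knowledge the question above has remained open, even for known orders and without delays.

Four difficulties stand in the way:

(*i*) There is no chain rule. The fractional derivative of a virtual control is not a function of the current state.

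(*ii*) That derivative may be unbounded. Typically $x_1(t)-x_1(0)\sim ct^{\alpha_1}$, which has no bounded derivative of order $\alpha_2>\alpha_1$.

(*iii*) For orders above one there is no maximum principle, and the inequalities of [1,20] fail.

(*iv*) The memory is infinite and fades only algebraically, so a solution cannot be restarted from its current value.

Our argument uses only the Hölder continuity of the virtual controls. Its core is a scalar estimate, Proposition 2.3, valid uniformly for orders in $[\varepsilon,2-\varepsilon]$: a sufficiently steep but regular nonlinear gain keeps the tracking error strictly below a bound on its recent past. Applying the estimate to each equation gives global stabilization (Theorem 2.5) and model-free tracking (Theorem 4.1).

Several ingredients are known. Nested scalar gains are standard in small-gain design [9,15], and their funnel version for integer orders is due to Bechlioulis and Rovithakis [2] (see also [8]). Dominating memory terms through a weighted maximum of past backstepping errors is the technique of [10]; here the weight has to be algebraic. The proof of the scalar estimate uses the extremum principle for Caputo derivatives [16], a Popov multiplier [17], and a convolution inequality for non-increasing kernels [7,23].

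Section 2 contains the design and the stabilization theorem. Section 3 discusses sharpness and gives an example. Section 4 treats systems for which no bounds are known, and Section 5 concludes. The scalar estimates are proved in the Appendix.

**Notations**

* $\mathbb R^+=[0,\infty)$ and $t_+=\max\{t,0\}$. The norm $|\cdot|$ on $\mathbb R^n$ is the maximum norm, and $\|d\|_\infty$ is the essential supremum of $|d|$.
* For $r\ge0$, $x_t(\theta)=x(t+\theta)$, $\theta\in[-r,0]$. The maximum norm on $C^0([-r,0];\mathbb R^i)$ is $\|\cdot\|_r$.
* $K_\infty$ is the class of continuous, increasing, unbounded functions on $\mathbb R^+$ that vanish at zero.
* For $\alpha>0$, $Y_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ if $t>0$ and $Y_\alpha(t)=0$ otherwise. Convolution on $\mathbb R^+$ is written $*$. Recall that $Y_\alpha*Y_{\alpha'}=Y_{\alpha+\alpha'}$.
* $C$ denotes positive constants that depend only on $n$ and on the number $\varepsilon$ introduced below. In the scalar estimates they depend only on $\varepsilon$.

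## 2. Fractional Control Systems in Triangular Form

We assume that the mappings $f_i:\mathbb R^+\times C^0([-r,0];\mathbb R^n)\to\mathbb R$ and $g_i:\mathbb R^+\times\mathbb R^i\to\mathbb R$ are continuous. For a continuous non-decreasing function $\varphi:\mathbb R^+\to[1,\infty)$, the following are required for all $i$ and all values of the arguments.

**(H1)** $|f_i(t,\xi)|\le\varphi(\|\bar\xi_i\|_r)\,\|\bar\xi_i\|_r$.

**(H2)** $1/\varphi(|\xi|)\le g_i(t,\xi)\le\varphi(|\xi|)$.

**(H3)** If $\alpha_i>1$, then $|g_i(t,\xi)-g_i(t',\xi')|\le\varphi(\max\{|\xi|,|\xi'|\})\,(|t-t'|+|\xi-\xi'|)$.

For $\varepsilon\in(0,1/2]$, let $\Sigma(n,\varphi,\varepsilon)$ be the family of all systems (1.1) that satisfy (H1-3), with any $r\ge0$ and any orders $\alpha_i\in[\varepsilon,2-\varepsilon]$. Three steps precede the main result:

**2.I.** Notions of solution and stability

**2.II.** Estimates for a scalar equation

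**2.III.** Definition of the feedback law

### 2.I. Notions of Solution and Stability

For a measurable, locally essentially bounded function $h$, the scalar equation $D^\alpha x=h$ means

$$x(t)=x(0)+\eta t+(Y_\alpha*h)(t),\qquad t\ge0,\tag{2.1}$$

where $\eta=0$ if $\alpha\le1$, and $\eta=\dot x(0)$ is arbitrary if $\alpha>1$. The initial data of (1.1) are thus a history $x_0\in C^0([-r,0];\mathbb R^n)$ and a vector $\eta\in\mathbb R^n$. We write $h_i$ for the right-hand side of the $i$-th equation and set

$$
\rho:=\max\{\|x_0\|_r,|\eta|\},\qquad
a_i:=\begin{cases}\alpha_i,&\alpha_i\le1,\\ \alpha_i-1,&\alpha_i>1,\end{cases}
\qquad a:=\min_i a_i .
$$

Under a continuous feedback, local solutions exist by Schauder's theorem. If all $h_i$ are bounded on a finite interval of existence, then by (2.1) the solution has a limit at its endpoint, and it can be continued. We do not need uniqueness, since every statement concerns all maximal solutions.

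**Definition 2.1:** *A continuous feedback (1.2) **robustly input-to-state stabilizes** a family of systems (1.1) if for every $r\ge0$ there exist $\gamma_1,\gamma_2\in K_\infty$ with the following property. For each member with delay $r$ and each bounded measurable $d$, every maximal closed-loop solution is defined on $\mathbb R^+$ and satisfies*

$$\max\{|x(t)|,|u(t)|\}\le\gamma_1(\rho)(1+t)^{-a}+\gamma_2(\|d\|_\infty),\qquad t\ge0.\tag{2.2}$$

For $d=0$, this gives global asymptotic stability.

### 2.II. Estimates for a Scalar Equation

Given a solution of (2.1), let $\hat x$ be its extension by $\hat x(t)=x(0)+\eta t$ for $t<0$. This extension is unrelated to the history $x_0$. We measure the past by

$$(M_\alpha x)(t):=\max_{0\le\theta\le2}|\hat x(t-\theta)|+|\alpha-1|\int_2^\infty|\hat x(t-\theta)|\,\theta^{-1-\alpha}d\theta .\tag{2.3}$$

The next two results are proved in the Appendix.

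**Lemma 2.2:** *Let $\alpha\in[\varepsilon,2-\varepsilon]$, $0\le t_1\le t_2\le t_1+3$, and $D^\alpha x=h$ on $[0,t_2]$. If $M_\alpha x\le X$ on $[t_1,t_2]$ and $|h|\le X$ a.e. on $[t_1-1,t_2]\cap\mathbb R^+$, then*

$$|x(t_2)-x(t_1)|\le CX(t_2-t_1)^{\min\{\alpha,1\}}.$$

**Proposition 2.3:** *There is an integer $p=p(\varepsilon)\ge4$ with the following property. Let $\alpha\in[\varepsilon,2-\varepsilon]$, $\Lambda\ge2$, $G\ge\Lambda^p$, $t>0$ and $J=[t-3,t]\cap\mathbb R^+$. Let $D^\alpha x=h$ on $[0,t]$. Suppose that $x=q+z$ on $J$, with $q$ continuous and $|z|\le1$, and that*

$$h(\tau)=-g(\tau,z(\tau))\,\kappa(z(\tau))+w(\tau)\quad\text{a.e. on }J,\tag{2.4}$$

*where:*

**(P1)** *$\kappa:[-1,1]\to\mathbb R$ is odd and non-decreasing, $\kappa(1)=G$, and $\kappa$ has Lipschitz constant at most $\Lambda G$.*

**(P2)** *$1/\Lambda\le g\le\Lambda$ on $J\times[-1,1]$. If $\alpha>1$, then also $|g(\tau,\zeta)-g(t,\zeta')|\le\Lambda\big((t-\tau)^\varepsilon+|\zeta-\zeta'|\big)$.*

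**(P3)** *On $J$ we have $M_\alpha x\le\Lambda$, $|w|\le\Lambda$ a.e., and $|q(\tau)-q(t)|\le\Lambda(t-\tau)^\varepsilon$.*

**(P4)** *If $t\le3$, then $|\kappa(z(0))|\le\Lambda$.*

*Then $|z(t)|\le1-\dfrac1{4\Lambda}$.*

### 2.III. Definition of the Feedback Law

Condition (P1) limits the slope of a gain relative to its size. The next lemma shows that this does not limit its growth.

**Lemma 2.4:** *For every non-decreasing $\Lambda^0:\mathbb R^+\to[2,\infty)$ there is an even function $\Lambda\in C^\infty(\mathbb R)$, non-decreasing on $\mathbb R^+$, such that*

$$\Lambda(s)\ge\Lambda^0(s),\qquad 2p\,s\Lambda'(s)\le\Lambda(s)^2,\qquad s\ge0.\tag{2.5}$$

**Proof:** Let $\vartheta$ be a smooth probability density supported in $(1,2)$. For $c\in(0,1]$ put

$$\frac1{\Lambda(s)}:=c\int_1^2\frac{\vartheta(\nu)\,d\nu}{\Lambda^0(\max\{1,\nu|s|\})}.$$

Then $\Lambda$ is even, non-decreasing on $\mathbb R^+$, constant on $[-1/2,1/2]$, and at least $\Lambda^0$. Taking $\nu s$ as the integration variable shows that $1/\Lambda$ is smooth for $s>0$, with $s|(1/\Lambda)'(s)|\le c\int|(\nu\vartheta(\nu))'|d\nu$. For small $c$ this is at most $1/(2p)$. $\lhd$

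Fix a constant $A\ge2$ and let $P_1\equiv1$. For $i=1,\dots,n$, put $\Phi_i(s):=\varphi(sP_i(s))$ and choose $\Lambda_i$ as in Lemma 2.4, with

$$\Lambda_i(s)\ge A(1+s)\,\Phi_i(s)^2P_i(s)^{2n+1},\qquad s\ge0.\tag{2.6}$$

Then set

$$G_i:=\Lambda_i^p,\qquad \kappa_i(s):=sG_i(s),\qquad P_{i+1}:=P_i+G_i .$$

The feedback law is

$$z_1:=x_1,\qquad z_{i+1}:=x_{i+1}+\kappa_i(z_i)\quad(i<n),\qquad u=k(x):=-\kappa_n(z_n).\tag{2.7}$$

It is of class $C^\infty$, and $k(0)=0$. We write $z=(z_1,\dots,z_n)$ and $z_{n+1}:=0$. The construction gives $\Lambda_1\le\dots\le\Lambda_n$ and

$$|z|\le s\ \Rightarrow\ |\bar x_i|\le sP_i(s),\qquad i=1,\dots,n+1.\tag{2.8}$$

Also, (2.5) yields $0<\kappa_i'\le\Lambda_i^p+\frac12\Lambda_i^{p+1}$, so that

$$0<\kappa_i'(\zeta)\le\Lambda_i(s)G_i(s)\quad\text{for }|\zeta|\le s.\tag{2.9}$$

### 2.IV. Main Result

**Theorem 2.5:** *There is a constant $A_0(n,\varepsilon)$ such that, for $A\ge A_0$, the feedback (2.7) robustly input-to-state stabilizes $\Sigma(n,\varphi,\varepsilon)$. More precisely, for each $r\ge0$ there is a non-decreasing function $B:\mathbb R^+\to\mathbb R^+$, common to all members with delay $r$, such that if $\delta\ge0$ and $\|d\|_\infty\le\delta\varphi(\delta)$, then*

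$$|z(t)|\le\max\{\rho B(\rho)(1+t)^{-a},\ \delta\},\qquad t\ge0.\tag{2.10}$$

**Remark 2.6:** The feedback depends only on $n$, $\varphi$ and $\varepsilon$. It uses neither the orders nor the delay, and it does not measure $\dot x_i$ when $\alpha_i>1$. Since $z_1=x_1$ and $\varphi$ may be enlarged at will, (2.10) also lets the designer attenuate the effect of $d$ on $x_1$ to any prescribed degree.

**Proof of Theorem 2.5:** It is enough to treat $\delta>0$. The mappings $x\mapsto z_i$ and $x\mapsto\kappa_i(z_i)$ are smooth and vanish at zero. Hence there is a non-decreasing function $B_0$ such that $S:=\rho B_0(\rho)$ satisfies

$$|x|\le\rho\ \Rightarrow\ \max\{\rho,\ |z|,\ |\kappa_1(z_1)|,\dots,|\kappa_n(z_n)|\}\le S/2.\tag{2.11}$$

Define

$$\bar S:=\max\{S,\delta\},\qquad R:=\big(6P_n(\bar S)/\varepsilon\big)^{1/\varepsilon},\qquad L:=4(R+r+4)\Lambda_n(\bar S),$$

$$\beta(t):=\max\{S(1+t_+/L)^{-a},\ \delta\},\qquad t\in\mathbb R .$$

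We claim that $|z|<\beta$ as long as the solution exists. This is true on $[-r,0]$ by (2.11). Suppose that $t>0$ is the first time with $|z(t)|=\beta(t)$. Put $J=[t-3,t]\cap\mathbb R^+$ and $s:=\beta(t-R-r-4)$. Then $\delta\le s\le\bar S$, and

$$|z(\tau)|\le\beta(\tau)\le s\quad\text{for }\max\{-r,\ t-R-r-4\}\le\tau\le t.\tag{2.12}$$

Since $a\le1$, we also have

$$s\le\Big(1+\frac{R+r+4}{L}\Big)\beta(t)=\Big(1+\frac1{4\Lambda_n(\bar S)}\Big)\beta(t).\tag{2.13}$$

Below, $P_j$, $\Phi_j$, $\Lambda_j$ and $G_j$ are evaluated at $s$ unless another argument is shown.

*Step 1: the memory.* We show that

$$(M_{\alpha_j}x_j)(\tau)\le CsP_j\quad\text{for }\tau\in J,\ j=1,\dots,n.\tag{2.14}$$

Split the lags $\theta$ in (2.3) into three ranges.

For $\theta\le\min\{R,\tau\}$, (2.8) and (2.12) give $|x_j(\tau-\theta)|\le sP_j$. These lags contribute at most $(1+1/\varepsilon)sP_j$.

For $R<\theta\le\tau$ we have $|x_j(\tau-\theta)|\le P_n(\bar S)\beta(\tau-\theta)$. If $\theta\le\tau/2$, then $\beta(\tau-\theta)\le2\beta(\tau)$. In every case $\beta(\tau-\theta)\le(1+\tau/L)^{\alpha_j}\beta(\tau)$, because $a\le\alpha_j$. As $R\ge2$ and $L\ge2R$, these lags contribute at most

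$$\frac{P_n(\bar S)\beta(\tau)}{\varepsilon}\left[2R^{-\alpha_j}+\Big(\frac{1+\tau/L}{\max\{R,\tau/2\}}\Big)^{\alpha_j}\right]\le\frac{6P_n(\bar S)}{\varepsilon R^{\varepsilon}}\,\beta(\tau)\le s.$$

For $\theta>\tau$ we have $|\hat x_j(\tau-\theta)|\le\rho+|\eta_j|\theta$. These lags enter the maximum in (2.3) only if $\tau<2$, and then contribute at most $3\rho$. Their contribution to the integral term is at most $(1+1/\varepsilon)\rho\max\{2,\tau\}^{-a}$. Here the factor $|\alpha_j-1|$ cancels the denominator in $\int\theta^{-\alpha_j}d\theta$. The total is at most $C\rho(1+\tau)^{-a}\le C\beta(\tau)\le Cs$, and (2.14) follows.

*Step 2: the virtual controls.* Fix $i$. Let $q_1:=0$ and $q_i:=-\kappa_{i-1}(z_{i-1})$ for $i>1$, so that $x_i=q_i+z_i$. For $j<i$, hypotheses (H1-2), together with (2.8), (2.12) and $\|d\|_\infty\le s\varphi(s)$, give

$$|h_j|\le3s\Phi_iP_i\quad\text{a.e. on }[t-4,t]\cap\mathbb R^+ .$$

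By (2.14) and Lemma 2.2, $|x_j(\tau)-x_j(t)|\le Cs\Phi_iP_i(t-\tau)^\varepsilon$ on $J$. By (2.9), each $\kappa_j$ with $j<i$ has Lipschitz constant at most $P_i^2$ on $[-s,s]$. The recursion (2.7) then gives, for $\tau\in J$,

$$|\bar x_{i-1}(\tau)-\bar x_{i-1}(t)|+|q_i(\tau)-q_i(t)|\le Cs\Phi_iP_i^{2n+1}(t-\tau)^\varepsilon.\tag{2.15}$$

This bound does not involve $\kappa_i,\dots,\kappa_n$.

*Step 3: the contradiction.* Apply Proposition 2.3 to the functions $x_i/s$, $q_i/s$ and $z_i/s$, with $\Lambda=\Lambda_i$, $G=G_i$ and

$$\kappa(\zeta)=\frac{\kappa_i(s\zeta)}s,\qquad g(\tau,\zeta)=g_i\big(\tau,\bar x_{i-1}(\tau),q_i(\tau)+s\zeta\big),\qquad w=\frac{f_i+g_iz_{i+1}+d_i}{s}.$$

Equation (2.4) holds because $x_{i+1}=z_{i+1}-\kappa_i(z_i)$. Property (P1) follows from (2.9).

The state argument of $g_i$ above has norm at most $sP_i$. Thus $1/\Phi_i\le g\le\Phi_i$ and $|w|\le3\Phi_iP_i$. If $\alpha_i>1$, then (H3) and (2.15) give

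$$|g(\tau,\zeta)-g(t,\zeta')|\le C(1+s)\Phi_i^2P_i^{2n+1}\big((t-\tau)^\varepsilon+|\zeta-\zeta'|\big).$$

These bounds, (2.14), (2.15) and (2.6) imply (P2) and (P3), once $A$ exceeds a constant $A_0(n,\varepsilon)$. If $t\le3$, then $s=\bar S$, and (P4) follows from (2.11).

Proposition 2.3 and (2.13) now give, for every $i$,

$$|z_i(t)|\le\Big(1-\frac1{4\Lambda_i(s)}\Big)s\le\Big(1-\frac1{16\Lambda_n(\bar S)^2}\Big)\beta(t)<\beta(t).$$

This contradicts the choice of $t$ and proves the claim. In particular, the solution is bounded and exists on $\mathbb R^+$.

If $\delta\ge S$, then $\beta\equiv\delta$ and (2.10) holds. Otherwise $\bar S=S$, so $L$ is a non-decreasing function of $\rho$ that does not involve $\delta$. Since $(1+t/L)^{-a}\le L(1+t)^{-a}$, we obtain (2.10) with $B=B_0L$. Finally, (2.10) with $\delta=\|d\|_\infty$ and (2.8) give (2.2). $\lhd$

## 3. Additional Remarks and Examples

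We first show that the exponent in (2.2) is optimal whenever some order differs from one. This holds for every member of the family, and even against open-loop controls.

**Proposition 3.1:** *Assume (H1-2) and $d=0$. Let $x$ solve (1.1) on $\mathbb R^+$ for a locally bounded measurable input $u$. Suppose that either $\alpha_i<1$ and $x_i(0)\ne0$, or $\alpha_i>1$ and $\eta_i\ne0$. Then*

$$\limsup_{t\to\infty}\,t^{a_i}\big(|x(t)|+|u(t)|\big)>0.$$

**Proof:** Otherwise (H1-2) give $h_i(t)=o(t^{-a_i})$. Since $a_i<1$, the convolution of $Y_{\alpha_i}$ with $t^{-a_i}$ is a multiple of $t^{\alpha_i-a_i}$. The values of $h_i$ on a fixed bounded interval contribute only $O(t^{\alpha_i-1})$ to $Y_{\alpha_i}*h_i$. Hence $Y_{\alpha_i}*h_i=o(t^{\alpha_i-a_i})$. By (2.1), $x_i(t)\to x_i(0)$ in the first case and $x_i(t)/t\to\eta_i$ in the second. Both contradict $x(t)\to0$. $\lhd$

Next, neither end of the interval $[\varepsilon,2-\varepsilon]$ can be opened up.

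**Proposition 3.2:** *No continuous feedback robustly input-to-state stabilizes either of the following families:*

**(a)** *$D^\alpha x=u$, with $\alpha\in[3/2,2)$;*

**(b)** *$D^\alpha x_1=2x_1+x_2$, $\dot x_2=u$, with $\alpha\in(0,1)$.*

**Proof:** (a) Suppose that $k$ does, and take $x(0)=0$, $\eta=1$. By (2.2), both $|x|$ and $|k(x)|$ are at most $\gamma_1(1)(1+t)^{-1/2}$. So $\dot x=1+Y_{\alpha-1}*k(x)$ is bounded on compact intervals, uniformly in $\alpha$. As $\alpha\to2$, a subsequence converges locally uniformly to a solution of $\ddot x=k(x)$ with $x(0)=0$, $\dot x(0)=1$ and $x(t)\to0$. But then $\dot x^2=1+2\int_0^xk\to1$, which is impossible.

(b) Let $x$ and $u$ be bounded, and take Laplace transforms at $\lambda=2^{1/\alpha}$. The transform of $x_1$ cancels, leaving $2x_1(0)+x_2(0)=-\int_0^\infty e^{-\lambda t}u(t)dt$. Therefore $\sup|u|\ge2^{1/\alpha}|2x_1(0)+x_2(0)|$, which contradicts (2.2) as $\alpha\to0$. $\lhd$

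**Remark 3.3:** Orders $\alpha_i\ge2$ are covered if the first $m_i=\lfloor\alpha_i\rfloor-1$ derivatives of $x_i$ are measured. The $i$-th equation is then a chain of $m_i$ integrators followed by an equation of order $\alpha_i-m_i\in[1,2)$. The enlarged system again has the form (1.1).

**Remark 3.4:** If $\varphi$ has polynomial growth, one may take $\Lambda_i(s)=c_i(1+s^2)^{\nu_i}$ with large integers $\nu_i$ and large constants $c_i\ge4p\nu_i$. Both (2.5) and (2.6) then hold, and the feedback is a polynomial. We have made no attempt to optimize $p$ or $A_0$, and the resulting gains are conservative.

**Example 3.5:** Let $\theta_1,\theta_2$ be unknown continuous functions with values in $[-1,1]$, and consider

$$
\begin{aligned}
D^{\alpha_1}x_1(t)&=\theta_1(t)x_1^2(t-r)+x_2(t)+d_1(t),\\
D^{\alpha_2}x_2(t)&=\theta_2(t)x_2^3(t)+(2+\sin x_2(t))u(t)+d_2(t).
\end{aligned}
$$

Hypotheses (H1-3) hold with $\varphi(s)=3(1+s^2)$. By Theorem 2.5 and Remark 3.4, there are constants $b_1,b_2>0$ and integers $N_1,N_2$ such that

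$$u=-b_2(1+z_2^2)^{N_2}z_2,\qquad z_2=x_2+b_1(1+x_1^2)^{N_1}x_1$$

achieves (2.2) for all $\alpha_1,\alpha_2\in[0.1,1.9]$ and all $r\ge0$. This includes the case $\alpha_1=0.1$, $\alpha_2=1.9$, in which the virtual control generally has no bounded derivative of order $\alpha_2$. $\lhd$

## 4. Extensions to Systems with Unknown Bounds

Suppose now that neither $\varphi$ nor $\varepsilon$ is known. We also drop the requirement that $f_i$ vanish at zero, and replace (H1) by

**(H1')** $|f_i(t,\xi)|\le\varphi(\|\bar\xi_i\|_r)$.

Let the reference $y_{\rm ref}$ and the funnel widths $\psi_1,\dots,\psi_n$ be bounded, globally Lipschitz functions on $\mathbb R^+$, with $\inf\psi_i>0$. For $|e|<1$ put $\kappa_0(e):=e\exp(1/(1-e^2))$. The controller is

$$q_1:=y_{\rm ref},\qquad e_i:=\frac{x_i-q_i}{\psi_i},\qquad q_{i+1}:=-\kappa_0(e_i),\qquad u:=q_{n+1}.\tag{4.1}$$

**Theorem 4.1:** *Let (1.1) have any orders $\alpha_i\in(0,2)$ and satisfy (H1'), (H2) and (H3) for some $\varphi$. Let $d$ be bounded and measurable, and let $|e_i(0)|<1$ for all $i$. Then every maximal solution of (1.1) with (4.1) exists on $\mathbb R^+$, and $\sup_{t\ge0}|e_i(t)|<1$ for all $i$. In particular, $x$ and $u$ are bounded, and*

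$$|x_1(t)-y_{\rm ref}(t)|<\psi_1(t),\qquad t\ge0.$$

**Remark 4.2:** For any $x(0)$, the conditions $|e_i(0)|<1$ can be met by choosing $\psi_1(0),\dots,\psi_n(0)$ successively. The theorem gives any prescribed positive tracking accuracy. It does not assert that the tracking error tends to zero.

**Proof of Theorem 4.1:** Choose $\varepsilon\in(0,1/2]$ with all $\alpha_i\in[\varepsilon,2-\varepsilon]$. Consider a maximal solution on $[0,t_{\max})$ in the open set where all $|e_j|<1$. We show by induction on $i$ that $\bar x_{i-1}$ and $q_i$ are bounded and uniformly $\varepsilon$-Hölder on $[0,t_{\max})$. For $i=1$ this is an assumption on $y_{\rm ref}$.

Suppose it holds for some $i\le n$. Then $x_i=q_i+\psi_ie_i$ is bounded, and so is $M_{\alpha_i}x_i$. Moreover,

$$h_i=-g_i\kappa_0(e_i)+w_i,\qquad w_i:=f_i+g_i\psi_{i+1}e_{i+1}+d_i,$$

where $\psi_{n+1}e_{n+1}:=0$. By (H1') and (H2), $w_i$ is bounded.

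Let $\max\{1/2,|e_i(0)|\}<s<1$, and suppose that $t$ is the first time with $|e_i(t)|=s$. Put $c:=s\psi_i(t)$. In Proposition 2.3 take the scalar solution $x_i/c$, together with

$$z=\frac{e_i}{s},\qquad q(\tau)=\frac{q_i(\tau)+(\psi_i(\tau)-\psi_i(t))e_i(\tau)}{c},\qquad w=\frac{w_i}c,$$

$$\kappa(\zeta)=\frac{\kappa_0(s\zeta)}c,\qquad g(\tau,\zeta)=g_i\big(\tau,\bar x_{i-1}(\tau),c(q(\tau)+\zeta)\big).$$

Then $x_i/c=q+z$, and (2.4) holds. The number $c$ lies between two positive constants. By the induction hypothesis, (H2-3) and the Lipschitz property of $\psi_i$, conditions (P2-4) hold for all $\Lambda\ge\Lambda_*$, where $\Lambda_*$ is independent of $s$ and $t$. Differentiating $\kappa_0$ shows that (P1) holds with

$$G=\frac{\exp(1/(1-s^2))}{\psi_i(t)},\qquad\Lambda=\frac3{(1-s^2)^2}.$$

If $s$ is close enough to $1$, independently of $t$, then $\Lambda\ge\Lambda_*$ and $G\ge\Lambda^p$. Proposition 2.3 gives $|z(t)|<1$, a contradiction.

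Thus $\sup|e_i|<1$, and $h_i$ is bounded. By Lemma 2.2, $x_i$ is uniformly $\varepsilon$-Hölder. Hence $e_i$ and $q_{i+1}$ are bounded and uniformly $\varepsilon$-Hölder, which closes the induction. All $h_i$ are bounded and all $e_i$ stay away from $\pm1$, so $t_{\max}=\infty$. $\lhd$

## 5. Conclusions

Caputo systems in strict-feedback form can be globally stabilized by smooth static feedback, without growth restrictions. The designer needs only bounds on the nonlinearities and a compact subset of $(0,2)$ containing the orders. The closed loop is input-to-state stable and, unless all orders equal one, decays at the best possible rate. When no bounds are available, a static time-varying law still achieves any prescribed tracking accuracy. Output feedback, and exact asymptotic tracking as sought in [12], are not addressed here.

# Appendix

**Proof of Lemma 2.2:** Fix a smooth non-increasing function $\chi$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put $c:=(1-\chi)Y_\alpha$ and $Q:=Y_{2-\alpha}*c''$. Then $Q*Y_\alpha=Y_2*c''=c$. The function $Q$ is smooth, vanishes on $[0,1/2]$, and satisfies $|Q|+|Q'|\le C$ on $[0,2]$. For $\theta>1$,

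$$(Y_{2-\alpha}*c)(\theta)=\theta-Z(\theta),\qquad Z(\theta):=\int_0^1\chi(\nu)Y_\alpha(\nu)\frac{(\theta-\nu)^{1-\alpha}}{\Gamma(2-\alpha)}\,d\nu .$$

Hence $Q=-Z''$ there, and $|Q|+|Q'|\le C|\alpha-1|\theta^{-1-\alpha}$ for $\theta\ge2$.

As $\theta\to\infty$, we have $\int_0^\theta Q=1-Z'(\theta)\to1$. If $\alpha>1$, then also $\int_0^\theta\nu Q(\nu)d\nu=Z(\theta)-\theta Z'(\theta)\to0$. So integration against $Q$ reproduces the function $x(0)+\eta\tau$, and (2.1) becomes

$$x(\tau)=\big((\chi Y_\alpha)*h\big)(\tau)+\int_0^\infty Q(\theta)\hat x(\tau-\theta)\,d\theta .\tag{A1}$$

The last term has derivative $\int_0^\infty Q'(\theta)\hat x(\tau-\theta)d\theta$, of modulus at most $C(M_\alpha x)(\tau)\le CX$ on $[t_1,t_2]$.

With $\lambda=t_2-t_1$, the increment of the first term is at most $X\|(\chi Y_\alpha)(\cdot+\lambda)-\chi Y_\alpha\|_{L^1(\mathbb R)}$. If $\alpha\le1$, then $\chi Y_\alpha$ is non-increasing on $(0,\infty)$, and this norm equals $2\int_0^\lambda\chi Y_\alpha\le C\lambda^\alpha$. If $\alpha>1$, then $\chi Y_\alpha$ has total variation at most $C$, and the norm is at most $C\lambda$. $\lhd$

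**Proof of Proposition 2.3:** Assume that $G\ge\Lambda^4$ and that the conclusion fails. We show that

$$G\le C\Lambda^{24/\varepsilon}.\tag{A2}$$

Since $\Lambda\ge2$, any integer $p>24/\varepsilon$ with $2^{p-24/\varepsilon}>C$ then has the required property.

After a change of signs we may assume that $z(t)>1-1/(4\Lambda)$. By (P1),

$$\kappa(\zeta)\ge G/2>\Lambda\quad\text{for }1-\frac1{2\Lambda}\le\zeta\le1.\tag{A3}$$

<u>Case 1: $\alpha\le1$.</u>

Put $T:=(4\Lambda^2)^{-1/\varepsilon}<1$, and let $t_1$ maximize $x(\tau)-3\Lambda(t-\tau)/T$ over $J$. Since $|x|\le\Lambda$ on $J$, we have $t-t_1\le T$ and $x(t_1)\ge x(t)$. By (P3),

$$z(t_1)\ge z(t)-\Lambda T^\varepsilon>1-\frac1{2\Lambda}.$$

So $t_1>0$ by (A3) and (P4). By continuity of $z$ and (2.4),

$$h\le\Lambda-\frac G{2\Lambda}\quad\text{a.e. in a left neighborhood of }t_1.\tag{A4}$$

Let $\Delta(\theta):=\hat x(t_1)-\hat x(t_1-\theta)$. By the choice of $t_1$, and because $\hat x$ is constant for negative times,

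$$\Delta(\theta)\ge-3\Lambda\theta/T,\qquad0<\theta\le2.\tag{A5}$$

If $\alpha=1$, then $\Delta(\theta)/\theta$ is a mean value of $h$ for small $\theta$. Thus (A4) and (A5) give $\Lambda-G/(2\Lambda)\ge-3\Lambda/T$.

If $\alpha<1$, extend $h$ by zero to negative times. We use the representation of the truncated Marchaud derivative [18, §6]: for $\lambda>0$,

$$\frac{\alpha(1-\alpha)}{\Gamma(2-\alpha)}\int_\lambda^\infty\frac{\Delta(\theta)}{\theta^{1+\alpha}}d\theta=\int_0^\infty\Omega(\nu)h(t_1-\lambda\nu)d\nu,\qquad\Omega(\nu)=\frac{\sin\pi\alpha}{\pi}\,\frac{\nu^\alpha-(\nu-1)_+^\alpha}{\nu},$$

where $\Omega\ge0$ and $\int_0^\infty\Omega=1$. For bounded $h$ it holds at every point, by (2.1), Fubini's theorem and the formula $\alpha\int_\lambda^\nu\theta^{-1-\alpha}(\nu-\theta)^{\alpha-1}d\theta=(\nu-\lambda)^\alpha\lambda^{-\alpha}/\nu$ for $\nu>\lambda$.

For $\lambda<2$ the left side is at least $-C\Lambda/T$. This follows from (A5) for $\theta\le2$ and from $(M_\alpha x)(t_1)\le\Lambda$ for $\theta\ge2$. By (A4), the upper limit of the right side as $\lambda\to0$ is at most $\Lambda-G/(2\Lambda)$.

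For all $\alpha\le1$ we conclude that $G\le C\Lambda^2/T\le C\Lambda^{2+2/\varepsilon}$, which implies (A2).

<u>Case 2: $\alpha>1$.</u>

*Step 1: reduction to a damped oscillator.* Put $\gamma:=\alpha-1$ and $T:=G^{-1/(\alpha+\varepsilon)}$. Since $\alpha+\varepsilon\le2$,

$$T\le G^{-1/2},\qquad T^{-\alpha}=G^2T^{\alpha+2\varepsilon}=GT^\varepsilon\le G^{1-\varepsilon/2}.\tag{A6}$$

Let $\ell:=Y_{1-\gamma}$, $b:=\ell(T)$ and $m:=\int_0^T(\ell-b)=bT\gamma/(1-\gamma)$. Since $1-\gamma\ge\varepsilon$,

$$\varepsilon T^{-\gamma}\le b\le T^{-\gamma},\qquad m\le bT/\varepsilon\le1/\varepsilon .$$

The derivative $v:=\hat x'=\eta+Y_\gamma*h$ is continuous and equals $\eta$ for negative times. Define

$$\Pi(\tau):=\int_0^T(\ell(\theta)-b)v(\tau-\theta)d\theta,\qquad E(\tau):=\frac12\int_0^T(\ell(\theta)-b)v(\tau-\theta)^2d\theta,$$

$$H(\tau):=-\int_T^\infty\ell'(\theta)v(\tau-\theta)d\theta .$$

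In the identity $(\ell*(v-\eta))(\tau)=\int_0^\tau h$, write $\ell=(\ell-b)_++\min\{\ell,b\}$ and differentiate. This shows that $\Pi$ is Lipschitz on $[0,t]$, with

$$\dot\Pi+bv=h+H\quad\text{a.e.}\tag{A7}$$

Integration by parts gives $H(\tau)=|\ell'(T)|\hat x(\tau-T)-\int_T^\infty\ell''(\theta)\hat x(\tau-\theta)d\theta$. We have $|\ell'(T)|\le T^{-\alpha}$ and $0\le\ell''(\theta)\le2\gamma\theta^{-1-\alpha}$. Hence (P3) yields $|H|\le4\Lambda T^{-\alpha}$ on $J$.

Now freeze $q$ and $g$ at time $t$. With $\operatorname{sat}$ the projection onto $[-1,1]$, put

$$N(\zeta):=g(t,\operatorname{sat}\zeta)\,\kappa(\operatorname{sat}\zeta),\qquad K(\zeta):=\int_0^\zeta N .$$

By (P1-2), $|N|\le\Lambda G$, the Lipschitz constant of $N$ is at most $2\Lambda^2G$, and

$$0\le K(\zeta)\le\Lambda^2\zeta N(\zeta).\tag{A8}$$

Let $t_0:=(t-1)_+$ and $y(\tau):=x(\tau)-q(t)$ on $[t_0,t]$. Then $\dot y=v$, $y(t)=z(t)$, $|y-z|\le\Lambda(t-\tau)^\varepsilon$ and $|y|\le2\Lambda$. By (2.4), (P2-3) and (A7),

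$$\dot\Pi+bv+N(y)=W,\qquad|W(\tau)|\le5\Lambda T^{-\alpha}+3\Lambda^3G(t-\tau)^\varepsilon\quad\text{a.e. on }[t_0,t].\tag{A9}$$

*Step 2: a weighted energy inequality.* Put

$$\mu:=\frac{\varepsilon}{8T},\qquad\sigma:=\frac{\mu}{\Lambda^2},\qquad\omega(\tau):=e^{-\sigma(t-\tau)} .$$

Then $\mu m\le b/8$ and $e^{\sigma T}\le2$. We first check that

$$\int_{t_0}^t\omega v\dot\Pi\ \ge\ E(t)-\omega(t_0)E(t_0)-\sigma\int_{t_0}^t\omega E .\tag{A10}$$

For smooth $v$, integration by parts gives the standard identity (see [7,23])

$$v\dot\Pi-\dot E=\frac12\int_0^T|\ell'(\theta)|\,(v(\tau)-v(\tau-\theta))^2d\theta\ge0,$$

and (A10) follows. In general, approximate $h$ a.e. on $[0,t]$ by uniformly bounded smooth functions that vanish near zero. The corresponding $v$ are smooth, and $v$, $E$ and $H$ converge uniformly. By (A7), $\dot\Pi$ converges in $L^1$. So (A10) passes to the limit.

Let $F:=K(y)+E+\mu y\Pi$. Multiply (A9) by $\omega\,(v+\mu y)$ and integrate over $[t_0,t]$. Use (A10), integrate $\omega y\dot\Pi$ by parts, and note that $\mu yN(y)\ge\sigma K(y)$ by (A8). The result is

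$$F(t)-\omega(t_0)F(t_0)\le\int_{t_0}^t\omega\Big[\sigma E+\mu(v+\sigma y)\Pi-bv^2-b\mu yv+W(v+\mu y)\Big].\tag{A11}$$

The Cauchy–Schwarz inequality gives $\Pi^2\le2mE$. Therefore

$$|\zeta\Pi|\le E+m\zeta^2/2\quad\text{for all }\zeta\in\mathbb R,\tag{A12}$$

and in particular

$$\sigma E+\mu(v+\sigma y)\Pi\le3\mu E+\frac b{16}(v^2+\mu^2y^2).$$

Let $V:=\max_{[t_0-T,t_0]}|v|$. By Fubini's theorem and $e^{\sigma T}\le2$,

$$3\mu\int_{t_0}^t\omega E\le3\mu m\int_{t_0-T}^t\omega v^2\le\frac{3b}8\int_{t_0}^t\omega v^2+bT\omega(t_0)V^2 .$$

After these substitutions, the coefficient of $v^2$ in (A11) is at most $-b/2$. Completing the square,

$$-\frac b2v^2+(W-b\mu y)v+\mu yW\le\frac{W^2}{2b}+\frac{b\mu^2y^2}2 .$$

For the boundary terms, (A12) gives

$$F(t)\ge K(z(t))-\frac{b\mu\Lambda^2}4,\qquad F(t_0)\le K(y(t_0))+mV^2+\frac{b\mu\Lambda^2}4 .$$

Combining these estimates, we obtain

$$K(z(t))\le\omega(t_0)\big(K(y(t_0))+CV^2\big)+b\mu\Lambda^2+\int_{t_0}^t\omega\Big(\frac{W^2}{2b}+b\mu^2y^2\Big).\tag{A13}$$

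*Step 3: size of the terms.* We have

$$\int_{t_0}^t\omega\le\sigma^{-1}\le C\Lambda^2T,\qquad\int_{t_0}^t\omega(\tau)(t-\tau)^{2\varepsilon}d\tau\le\sigma^{-1-2\varepsilon}\le C\Lambda^4T^{1+2\varepsilon}.$$

By (A9) and (A6), the last two terms of (A13) are together at most

$$C\big(\Lambda^4T^{-\alpha}+\Lambda^{10}G^2T^{\alpha+2\varepsilon}\big)\le C\Lambda^{10}G^{1-\varepsilon/2}.$$

It remains to bound the first term of (A13).

Suppose that $t>1$. Since $|h|\le2\Lambda G$ a.e. on $J$, Lemma 2.2 on subintervals of $[t-2,t]\cap\mathbb R^+$ gives $V\le C\Lambda G$. Also $K(y(t_0))\le2\Lambda^2G$, and $\omega(t_0)=e^{-\sigma}\le24\sigma^{-4}\le C\Lambda^8G^{-2}$. So the first term is at most $C\Lambda^{10}$.

Suppose that $t\le1$, so that $t_0=0$. Then $V=|\eta|\le\Lambda$, because $(M_\alpha x)(0)\le\Lambda$. By (P3-4),

$$K(y(0))\le K(z(0))+\Lambda G|y(0)-z(0)|\le\Lambda^2+\Lambda^2Gt^\varepsilon .$$

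Since $e^{-\sigma t}t^\varepsilon\le\sigma^{-\varepsilon}\le C\Lambda G^{-\varepsilon/2}$, the first term is at most $C\Lambda^3G^{1-\varepsilon/2}$.

In both situations $K(z(t))\le C\Lambda^{10}G^{1-\varepsilon/2}$. On the other hand, (A3) and (P2) give $N\ge G/(2\Lambda)$ on $[1-\frac1{2\Lambda},1-\frac1{4\Lambda}]$, so $K(z(t))\ge G/(8\Lambda^2)$. Hence $G^{\varepsilon/2}\le C\Lambda^{12}$, which is (A2). $\lhd$
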